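\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Yil}{Y{\i}ld{\i}r{\i}m}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{CThm}{Classical Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title[Pair correlation in almost all progressions]{Pair correlation of zeros of Dirichlet $L$-functions: beyond Montgomery's range in almost all arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_q(x,T;a)$ be the pair correlation function of the zeros of the Dirichlet $L$-functions modulo $q$ that is attached to the class $a$. Its asymptotic behaviour is known for $T\ge x/\varphi(q)$. Assuming only the Generalized Riemann Hypothesis, we prove the formula conjectured by \Yil\ for almost all primes $q\in[x^{\eps},x^{1/2-\eps}]$ and almost all $a$, for $T$ smaller than $x/q$ by a power of $x$. For $q\asymp x^{\theta}$ with $\theta$ small, we show that the terms coming from two different $L$-functions cancel down to $T=x/q^{2-O(\theta)}$. We also show that the upper bound conjectured by Kandhil, Languasco and Moree can then fail for at most $(x/T)^{1+4\theta}\log^C x$ pairs $(q,a)$. The main tool is a new large sieve inequality for the variance of an arbitrary bounded sequence in individual progressions. It also gives the conjectured variance of primes in short intervals in almost every progression.
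\end{abstract}

\maketitle

\section{Introduction}

In 1973, Montgomery \cite{Mon} evaluated, on the Riemann Hypothesis, the pair correlation function $F(x,T)$ of the zeta zeros for $x\le T^{1-\eps}$, and he conjectured its behaviour for larger $x$. The restriction has an arithmetic origin. The explicit formula turns $F(x,T)$ into the mean square of a sum over primes of size $x$, and once $x$ exceeds $T$ this mean square depends on pairs of distinct primes. Goldston and Montgomery \cite{GM} showed in 1987 that the conjecture amounts to an asymptotic formula for the variance of primes in short intervals. In 1991, \Yil\ \cite{Yil} found the function that plays the same role for a single arithmetic progression.

We assume the Generalized Riemann Hypothesis (GRH) throughout. Put $W(u)=4/(4+u^2)$. For characters $\chi_1,\chi_2$ modulo $q$ and $(a,q)=1$, let
\[
G_{\chi_1,\chi_2}(x,T)=\sum_{|\gamma_1|,|\gamma_2|\le T}x^{i(\gamma_1-\gamma_2)}W(\gamma_1-\gamma_2),\qquad
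F_q(x,T;a)=\sum_{\chi_1,\chi_2}\overline{\chi_1}(a)\chi_2(a)G_{\chi_1,\chi_2}(x,T),
\]
where $\frac12+i\gamma_j$ runs over the zeros of $L(s,\chi_j)$, with multiplicity. We write $F_q^+(x,T;a)$ when the ordinates are restricted to $[0,T]$. The analogue of Montgomery's theorem is due to \Yil. We quote it in the form given by Kandhil, Languasco and Moree.

\begin{Thm}[\cite{Yil}, {\cite[Thm.~3]{KLM}}]\label{known}
Under GRH, $F_q(x,T;a)\sim\pi^{-1}\varphi(q)T\log x$ uniformly for $q\le\sqrt{x}/\log^{2+\eps}x$ and $x/\varphi(q)\le T\le\exp(x^{3/4})$.
\end{Thm}

Again the range ends where pairs of primes in the progression begin to matter. For smaller $T$ there are two conjectures.

\begin{conj}[\Yil\ \cite{Yil}]\label{cY}
Fix $\eta>0$. For primes $q\le\sqrt{x}/\log^3x$ and $x^{\eta}\le T<(x/q)\log x$,
\[
F_q^+(x,T;a)\sim\frac{\varphi(q)}{2\pi}\,T\log(qT).
\]
\end{conj}

\begin{conj}[Kandhil--Languasco--Moree \cite{KLM}]\label{cK}
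Fix $\eps>0$. For $q\le x^{1-\eps}$ and $x^{\eps}\le T<x$, both $F_q(x,T;a)$ and $F_q^+(x,T;a)$ are $\ll\varphi(q)Tx^{\eps}$.
\end{conj}

It is shown in \cite{KLM} that Conjecture \ref{cK} implies Montgomery's conjecture $\psi(x;q,a)-x/\varphi(q)\ll(x/q)^{1/2}x^{\eps}$, the Elliott--Halberstam conjecture, and a strong bound towards Chowla's conjecture that $L(\frac12,\chi)\neq0$. Further applications are given in \cite{KLM2}.

Each $G_{\chi_1,\chi_2}$ is $O(T\log^2(qT))$, so both conjectures predict almost complete cancellation among the terms with $\chi_1\ne\chi_2$. These terms disappear on averaging over $a$, which leaves
\begin{equation}\label{Dq}
D_q(x,T)=\frac1{\varphi(q)}\sum_{(a,q)=1}F_q(x,T;a)=\sum_{\chi}G_{\chi,\chi}(x,T)\ll\varphi(q)T\log^2(qT).
\end{equation}
The asymptotic results known to us beyond the range of Theorem \ref{known} all concern such averages. \"Ozl\"uk \cite{Ozl} and Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR} treat the terms with $\chi_1=\chi_2$, summed also over $q$. Friedlander and Goldston \cite{FG2} and Goldston and \Yil\ \cite{GY1} evaluate, for almost all $q$, the variance of the primes summed over all classes. For one class, Goldston and \Yil\ \cite{GY2} proved a lower bound for the variance. In this paper we prove cancellation among the terms with $\chi_1\neq\chi_2$, with no hypothesis other than GRH.

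Let $Q\ge3$ be an integer, let $\PP$ be the set of primes in $(Q,2Q]$, and let $\QQ$ be the set of pairs $(q,a)$ with $q\in\PP$ and $1\le a<q$. Thus $|\QQ|\asymp Q^2/\log Q$. Put
\[
L=\log x,\qquad H=x/T,\qquad K=H/Q .
\]
The zeros up to height $T$ govern intervals of length $H$, and such an interval contains about $K$ members of a progression. Theorem \ref{known} corresponds to $K\ll1$. The letter $C$ denotes an absolute constant, not always the same.

\begin{Thm}\label{main}
Assume GRH. Fix $A,\eps>0$ and let $B$ be sufficiently large in terms of $A$. Suppose that either
\begin{align}
&1\le K\le Q^{1/3}L^{-B}\quad\text{and}\quad Q\le x^{1/6},\qquad\text{or}\label{Ra}\\
&1\le K\le\min\bigl(Q^{1/4}L^{-B},\,(x/Q^2)^{1/8}x^{-\eps}\bigr).\label{Rb}
\end{align}
Then, for all but $O(Q^2L^{-A})$ pairs $(q,a)\in\QQ$, both $F_q(x,T;a)$ and $2F_q^+(x,T;a)$ equal
\[
\frac{\varphi(q)}{\pi}\,T\bigl(\log(qT)+O(L^{6/7})\bigr).
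\]
\end{Thm}

The moduli here run from a power of $\log x$ to $x^{1/2-4\eps}$, which is nearly the whole range of moduli in Conjecture \ref{cY}. When $Q$ is a power of $x$ we may take $K$ to be one too. The theorem then shows the conjectured change from $\log x$ to $\log(qT)$ in the main term.

For smaller moduli we can handle much larger $K$, and the exceptional set becomes very thin.

\begin{Thm}\label{sparse}
Assume GRH. Let $Q=x^{\theta}$ with $\theta\le1/6$, and let $1\le K\le Q$. Then
\[
|F_q(x,T;a)-D_q(x,T)|\le\varphi(q)T
\]
for all but $O(H^{1+4\theta}L^C)$ pairs $(q,a)\in\QQ$. The implied constant is absolute.
\end{Thm}

So the terms with $\chi_1\ne\chi_2$ cancel for almost all pairs as soon as $T\ge xL^{C}/Q^{2-8\theta}$. In this range, Conjecture \ref{cY} for almost all pairs is equivalent to the asymptotic formula for $D_q(x,T)$ for almost all $q$.

\begin{Cor}\label{cor}
In the range of Theorem \ref{sparse}, the bounds of Conjecture \ref{cK} hold, with $\log^2x$ in place of $x^{\eps}$, for all but $O(H^{1+4\theta}L^C)$ pairs $(q,a)\in\QQ$.
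\end{Cor}

A typical modulus thus has at most $KH^{4\theta}L^C$ exceptional classes. If $Q\le\exp(\sqrt{L})$ and $K$ is a power of $\log x$, this is only a power of $\log x$. By comparison, \eqref{Dq} and Markov's inequality give the bound $\ll R\varphi(q)TL^2$ only outside a set of $q/R$ classes.

Our next result is the counterpart for primes. Let
\[
I(x,H;q,a)=\int_0^x\Bigl(\psi(u+H;q,a)-\psi(u;q,a)-\frac{H}{\varphi(q)}\Bigr)^2\dx u .
\]

\begin{Thm}\label{primes}
Assume GRH. In the ranges of Theorem \ref{main},
\[
I(x,H;q,a)=\frac{xH}{\varphi(q)}\Bigl(\log\frac{qx}{H}+O(1)\Bigr)
\]
for all but $O(Q^2L^{-A})$ pairs $(q,a)\in\QQ$. In the range of Theorem \ref{sparse}, $I(x,H;q,a)\ll xHL^4/q$ for all but $O(H^{1+4\theta}L^C)$ pairs.
\end{Thm}

The second assertion is the square-root cancellation of Montgomery's conjecture, in mean square over short intervals. The moduli in it exceed $\sqrt H$, whereas theorems of Bombieri--Vinogradov type for almost all intervals, such as \cite{Kou}, need $q<\sqrt H$.

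All these results rest on an inequality for arbitrary sequences. Write $z_+=\max(z,0)$. For a finitely supported function $f\colon\mathbb Z\to\mathbb R$, put
\[
V_f(h;q,a)=\sum_{n\equiv n'\equiv a\ (q)}f(n)f(n')\,(h-|n-n'|)_+
=\int_{\mathbb R}\Bigl(\sum_{\substack{u<n\le u+h\\ n\equiv a\ (q)}}f(n)\Bigr)^2\dx u .
\]

\begin{Thm}\label{sieve}
Let $h$ be an integer with $Q\le h\le y$, and put $M=h/Q$. Let $f\colon\mathbb Z\to[-1,1]$ be supported in $[1,y]$. For $q\in\PP$, let $w_q\colon\mathbb Z\to[-1,1]$ have period $q$ and mean zero. Put
\[
\rho_q=\frac1q\sum_{a\ (q)}w_q(a)^2,\qquad\rho=\sum_{q\in\PP}\rho_q,\qquad
\Sigma=\sum_{q\in\PP}\sum_{a\ (q)}w_q(a)V_f(h;q,a).
\]
\begin{enumerate}
\item[(i)] Suppose that $\sum_{a\ (q)}V_f(h;q,a)\le\Delta yh$ for every $q\in\PP$, where $\Delta\ge1$. Then for every integer $\ell\ge1$ we have, with an absolute constant,
\[
\Sigma\ll(\ell+\log h)\,\Delta\,yh\,\bigl(M+\sqrt{M\rho}\bigr)(hM)^{1/(2\ell)}\bigl(1+Qy^{-1/(2\ell)}\bigr).
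\]
\item[(ii)] If $y\ge Q^2$, then $\Sigma\ll_{\eps}yhMQ^{3/4}\bigl(1+Q^{2+\eps}y^{-1/2}\bigr)^{1/4}$.
\end{enumerate}
\end{Thm}

\begin{Rem}
We do not prove Conjecture \ref{cY} or \ref{cK} in full. Our moduli are prime, we allow exceptional pairs, and we always have $T>\sqrt x$. The deductions in \cite{KLM} use $T=x^{\eps}$ and a prescribed class. Hence the conjectures of Chowla, Elliott--Halberstam and Montgomery in their original form do not follow from our results.
\end{Rem}

Section \ref{S2} collects known results. Theorem \ref{sieve} is proved in Section \ref{S3}, Theorem \ref{primes} in Section \ref{S4}, and Theorems \ref{main} and \ref{sparse} in Section \ref{S5}.

The idea is as follows. On a window $(m,m+h]$, the sum $\Sigma$ is a quadratic form in the values of $f$. Its matrix is a sum over $q$ of matrices that depend only on $m$ modulo $q$. As the window moves, these behave like independent random matrices of mean zero. Their sum is therefore small on most windows, whatever $f$ does there. The variance of this sum is large in a few directions, and GRH is needed only to show that the primes have little mass in those directions.

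Independence of the residues of $m$, combined with concentration of measure, is central to Tao's work on correlations of multiplicative functions \cite{Tao}. The use of high traces of a local operator with edges $\{n,n+p\}$ is due to Helfgott and Radziwi\l\l\ \cite{HR}. Our normalization by the variance is a matrix form of the reweighting used by Hsieh, Kothari and Mohanty \cite{HKM}. Lemma \ref{spacing} adapts an argument of Baier \cite{Bai} for square moduli. The evaluation of the average over $a$ in Lemmas \ref{pairs} and \ref{mean} is essentially known \cite{KPP,FG2,GY1}. We include a proof because we need it uniformly in $y$ and $h$.

\section{Preliminaries}\label{S2}

\subsection{Prime number distribution}
We write $e(z)=e^{2\pi iz}$ and $\tau=|t|+2$. We put $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise. A bar over a quantity depending on $a$ denotes its mean over $1\le a<q$.

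\begin{lem}\label{selberg}
Assume GRH. Let $\chi$ be a character modulo $r$ and let $y\ge2$. Put $c(n)=\Lambda(n)\chi(n)-\delta_\chi$ for $1\le n\le y$, and $c(n)=0$ otherwise. Then $\sum_{n\le u}c(n)\ll\sqrt y\log^2(ry)$ for all $u$. Moreover, for $1\le h\le y$ and $1/y\le\xi\le1/2$,
\[
\int_{\mathbb R}\Bigl|\sum_{u<n\le u+h}c(n)\Bigr|^2\dx u\ll yh\log^4(ry),\qquad
\int_{-\xi}^{\xi}\Bigl|\sum_nc(n)e(n\beta)\Bigr|^2\dx\beta\ll\xi y\log^4(ry).
\]
\end{lem}

The first bound is in \cite[Ch.~20]{Dav}. The second is Selberg's bound as extended to characters in \cite{Pra}; the windows meeting an endpoint of $[1,y]$ are covered by the first bound. The third follows from the second by Gallagher's lemma \cite[Lemma~1]{Gal}; see also \cite{KPP}.

Let $c_r(d)$ be the Ramanujan sum. The singular series $\mathfrak S(d)=\sum_{r\ge1}\mu^2(r)c_r(d)/\varphi(r)^2$ vanishes for odd $d$. For even $d$ it is a constant multiple of $\prod_{p\mid d,\,p>2}(p-1)/(p-2)$. For $z>0$ we have (see \cite{FG1})
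\begin{equation}\label{sing}
\sum_{k\le z}\mathfrak S(k)\ll z,\qquad
\sum_{k\le z}(z-k)\mathfrak S(k)=\frac{z^2}2-\frac z2\log^+z+O(z).
\end{equation}

We also need Montgomery's explicit formula. Put $\varpi(u)=u^{-1/2}\min(u/x,x/u)$ and
\[
P(t,\chi)=\sum_{n}\Lambda(n)\chi(n)\varpi(n)n^{-it}-\delta_\chi\int_0^\infty\varpi(u)u^{-it}\dx u .
\]
The integral equals $2x^{1/2-it}/\bigl((\frac12+it)(\frac32-it)\bigr)$.

\begin{lem}[\cite{Mon}, \cite{Yil}, {\cite[\S3]{KLM}}]\label{explicit}
Assume GRH. Let $q$ be prime and $x,T\ge2$. For $\chi$ modulo $q$, put $Z(t,\chi)=\sum_\gamma2x^{i\gamma}/(1+(t-\gamma)^2)$. Then $Z(t,\chi)\ll\log(q\tau)$,
\[
Z(t,\chi)=-x^{it}P(t,\chi)+O\bigl(x^{-1/2}\log(q\tau)\bigr),
\]
and
\[
2\pi F_q(x,T;a)=\int_{-T}^T\Bigl|\sum_\chi\overline\chi(a)Z(t,\chi)\Bigr|^2\dx t+O\bigl(q^2\log^3(qT)\bigr).
\]
The last formula also holds for $F_q^+$, with the integral taken over $[0,T]$.
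\end{lem}

For the principal character this is the formula for $\zeta(s)$. The omitted powers of $q$ contribute $O(x^{-1/2}\log q)$.

\subsection{Two inequalities}
We use the large sieve \cite[Ch.~27]{Dav} in its dual form. If every interval of length $1/y$ in $\mathbb R/\mathbb Z$ contains at most $N$ of the points $\alpha_j$, then
\begin{equation}\label{LS}
\sum_{n\le y}\Bigl|\sum_jc_je(n\alpha_j)\Bigr|^2\ll yN\sum_j|c_j|^2 .
\end{equation}
For symmetric matrices, $\|\cdot\|$ is the operator norm and $\preceq$ is the semidefinite order.

\begin{CThm}[Matrix Bernstein inequality, {\cite[Thm.~1.4]{Tro}}]\label{bern}
Let $X_j$ be finitely many independent random symmetric $h\times h$ matrices with $\EE X_j=0$, $\|X_j\|\le b$ and $\|\sum_j\EE X_j^2\|\le v$. Then, for $t\ge0$,
\[
\mathbb P\Bigl(\Bigl\|\sum_jX_j\Bigr\|\ge t\Bigr)\le2h\exp\Bigl(-\frac{t^2/2}{v+bt/3}\Bigr).
\]
\end{CThm}

\section{Proof of Theorem \ref{sieve}}\label{S3}

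\begin{proof}[Proof of part (i)]
For $m\in\mathbb Z$, let $f_m=(f(m+1),\dots,f(m+h))\in\mathbb R^h$. This vector vanishes unless $|m|\le y$. Let $e_{q,b}\in\mathbb R^h$ be the indicator vector of $\{1\le i\le h: i\equiv b\ (q)\}$. For fixed $q$ these vectors are orthogonal, and $\|e_{q,b}\|^2\le2M$. Define
\[
\Pi_q=\sum_{b\ (q)}e_{q,b}e_{q,b}^{\mathsf T},\qquad
B_q(m)=\sum_{b\ (q)}w_q(m+b)\,e_{q,b}e_{q,b}^{\mathsf T}.
\]
Two integers $n,n'$ lie together in exactly $(h-|n-n'|)_+$ of the windows $(m,m+h]$. Hence
\begin{equation}\label{forms}
\Sigma=\sum_m\sum_{q\in\PP}\langle f_m,B_q(m)f_m\rangle,\qquad
\sum_m\langle f_m,\Pi_qf_m\rangle=\sum_{a\ (q)}V_f(h;q,a)\le\Delta yh .
\end{equation}

Let $\EE$ denote the mean over $m$ modulo $\prod_{q\in\PP}q$. By the Chinese remainder theorem, the matrices $B_q(m)$ are independent with respect to this mean. They satisfy
\[
\EE B_q=0,\qquad\|B_q\|\le2M,\qquad\EE B_q^2\preceq2M\rho_q\Pi_q .
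\]
We normalize them by putting
\[
s=M+\sqrt{M\rho},\qquad\Omega=sI+\frac Ms\sum_{q\in\PP}\rho_q\Pi_q,\qquad
X_q(m)=\Omega^{-1/2}B_q(m)\Omega^{-1/2},
\]
and $X(m)=\sum_qX_q(m)$. The matrix $\Omega$ does not depend on $m$. Since $\Omega\succeq sI$, we have $\|X_q\|\le2M/s\le2$ and
\[
\sum_q\EE X_q^2\preceq\frac1s\,\Omega^{-1/2}\Bigl(\sum_q\EE B_q^2\Bigr)\Omega^{-1/2}\preceq2I .
\]
Classical Theorem \ref{bern} gives $\mathbb P(\|X\|\ge t)\le2he^{-t/2}$ for $t\ge6$. It follows that
\[
\EE\operatorname{Tr}X^{2\ell}\le h\,\EE\|X\|^{2\ell}\le h\bigl(C(\ell+\log h)\bigr)^{2\ell}.
\]

We now pass to the range $|m|\le y$. Let $Y=\max(y,(2Q)^{2\ell})$ and
\[
\omega(m)=\Bigl(\frac{\sin(\pi m/2Y)}{\pi m/2Y}\Bigr)^2 .
\]
Then $\omega(m)\ge4/\pi^2$ for $|m|\le Y$. By Poisson summation, the sum of $\omega$ over any residue class to a modulus $r\le Y$ is exactly $2Y/r$. When $\operatorname{Tr}X(m)^{2\ell}$ is expanded, each term $\operatorname{Tr}X_{q_1}(m)\cdots X_{q_{2\ell}}(m)$ has period at most $Y$. Therefore
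\begin{equation}\label{moment}
\sum_{|m|\le y}\|X(m)\|^{2\ell}\ll\sum_m\omega(m)\operatorname{Tr}X(m)^{2\ell}
=2Y\,\EE\operatorname{Tr}X^{2\ell}\ll Yh\bigl(C(\ell+\log h)\bigr)^{2\ell}.
\end{equation}

Put $u_m=\langle f_m,\Omega f_m\rangle$. We have $M\rho/s\le s$ and $\|\Pi_q\|\le2M$. Together with \eqref{forms}, this gives
\[
\sum_mu_m\le2\Delta syh,\qquad u_m\le3Msh .
\]
By H\"older's inequality and \eqref{moment},
\begin{align*}
|\Sigma|\le\sum_m\|X(m)\|\,u_m
&\le\Bigl(3Msh\sum_{|m|\le y}\|X(m)\|^{2\ell}\Bigr)^{1/(2\ell)}\Bigl(\sum_mu_m\Bigr)^{1-1/(2\ell)}\\
&\ll(\ell+\log h)\,\Delta syh\,(hMY/y)^{1/(2\ell)} .
\end{align*}
This is the stated bound.
\end{proof}

Part (i) is useful only when several moduli are jointly equidistributed on $[1,y]$. To take $Q$ close to $\sqrt y$ we use the following count.

\begin{lem}\label{spacing}
Let $y\ge Q^2$, $0<|d|<Q$ and $\alpha\in\mathbb R$. The number of pairs of integers $(q,b)$ with
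\[
q,\,q+d\in\PP,\qquad\bigl(b,q(q+d)\bigr)=1,\qquad\Bigl|\frac b{q(q+d)}-\alpha\Bigr|\le\frac1y
\]
is $O_\eps(1+Q^{2+\eps}y^{-1/2})$.
\end{lem}

\begin{proof}
Write $\alpha=s/r+\beta$ with $(s,r)=1$, $r\le\sqrt y$ and $|\beta|\le1/(r\sqrt y)$. Put $n=q(q+d)\le4Q^2$ and $j=br-sn$. Then
\begin{equation}\label{jeq}
\Bigl|\frac j{rn}-\beta\Bigr|\le\frac1y,
\end{equation}
and so $|j|\le J:=8Q^2/\sqrt y$. At most one pair has $j=0$, because then $n=r$. We may thus assume that $J\ge1$, which gives $r\le8Q^2$.

Fix $j\ne0$, so that $q$ determines $b$. Two solutions of \eqref{jeq} satisfy $|n-n'|\le32rQ^4/(|j|y)$, while $|n-n'|\ge2Q|q-q'|$. Hence $q$ lies in an interval of length
\[
Y_j\ll\min\bigl(Q,\ rQ^3/(|j|y)\bigr).
\]
Also $(2q+d)^2\equiv d^2-4j\bar s\pmod r$, where $s\bar s\equiv1\pmod r$. Let $g_j=(d^2-4j\bar s,r)$. Considering each prime power in $r$ separately, we see that the solutions of $z^2\equiv c\pmod r$ lie in $O(Q^{\eps})$ classes to a modulus at least $r/\sqrt{(c,r)}$. So $j$ contributes $O(Q^{\eps}(1+Y_j\sqrt{g_j}/r))$ pairs.

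For a fixed divisor $g$ of $r$, the $j$ with $g_j=g$ lie in one class modulo $g/(g,4)$. At most two of them have $|j|<g/4$, and for these
\[
Y_j\sqrt g/r\ll\min\bigl(Q/\sqrt r,\ \sqrt r\,Q^3/y\bigr)\le Q^2/\sqrt y .
\]
Over the other $j$ we have $\sum1/|j|\ll(\log Q)/g$. The sum of $Y_j\sqrt g/r$ over them is therefore $\ll Q^3y^{-1}\log Q\le Q^2y^{-1/2}\log Q$. Summing over $g$ and renaming $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of part (ii)]
We have
\[
\Sigma=\sum_{|k|\le M}\sum_{q\in\PP}(h-|k|q)_+\sum_nw_q(n)f(n)f(n+kq).
\]
For fixed $k$, the factor $(h-|k|q)_+/h$ can be absorbed into $w_q$. So it is enough to prove that
\begin{equation}\label{Sk}
S_k:=\sum_{q\in\PP}\sum_nw_q(n)f(n)f(n+kq)\ll yQ^{3/4}N^{1/4},\qquad N:=1+Q^{2+\eps}y^{-1/2}.
\end{equation}
We apply the Cauchy--Schwarz inequality in $n$, call the two moduli $q$ and $q+d$, and replace $n$ by $n-kq$. By periodicity,
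\[
S_k^2\le y\sum_{|d|<Q}\sum_nf(n)f(n+kd)\sum_{q,\,q+d\in\PP}w_q(n)w_{q+d}(n+kd).
\]
For $d=0$ the sum over $n$ is at most $yQ$. For $d\ne0$, the function $w_q(n)w_{q+d}(n+kd)$ is a linear combination of the exponentials $e(bn/(q(q+d)))$, and its coefficients have square sum at most $1$. Only $b$ coprime to $q(q+d)$ occur, since both factors have mean zero and prime period. By the Cauchy--Schwarz inequality, \eqref{LS} and Lemma \ref{spacing}, the sum over $n$ is $\ll y(NQ)^{1/2}$. Thus $S_k^2\ll y^2Q^{3/2}N^{1/2}$, which is \eqref{Sk}.
\end{proof}

\section{Proof of Theorem \ref{primes}}\label{S4}

We may assume that $x$ is large and that $\eps\le1/6$. In the range of Theorem \ref{sparse} we take $\eps=1/6$. In all our ranges we then have
\begin{equation}\label{standing}
Q\le H\le x^{1/2-\eps},\qquad T\ge x^{1/2+\eps}.
\end{equation}
Let $V(y,h;q,a)$ denote $V_f(h;q,a)$ for $f=\Lambda\cdot1_{[1,y]}$. We first compare $V$ with its mean $\overline V$. For $\cS\subset\QQ$ and $\ell\ge2$, put
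\begin{align*}
\MM_1(y,h)&=\ell\,(h^2/Q)^{1/(2\ell)}\bigl(1+Qy^{-1/(2\ell)}\bigr)\bigl(h+\sqrt{h|\cS|}\bigr),\\
\MM_2(y,h)&=hQ^{3/4}\bigl(1+Q^{2+\eps}y^{-1/2}\bigr)^{1/4}.
\end{align*}

\begin{lem}\label{dev}
Let $y\ge2$, $0<h\le y/2$ and $\LL=\log(yQ)$. Then
\[
\frac Q{yh}\sum_{(q,a)\in\cS}\bigl|V(y,h;q,a)-\overline V(y,h;q)\bigr|
\ll\LL^5\Bigl(\MM+(Q+h)\sqrt{Q|\cS|/y}\Bigr).
\]
Here $\MM=0$ if $h\le Q$. If $h>Q$, we may take $\MM=\MM_1(y,h)$ or, when $y\ge Q^2$, $\MM=\MM_2(y,h)$.
\end{lem}

\begin{proof}
If $h\le Q$, then $V=h\sum_{n\le y,\,n\equiv a\,(q)}\Lambda(n)^2$. Orthogonality, Lemma \ref{selberg} and partial summation give $\sum_a(V-\overline V)^2\ll h^2y\LL^6$. The claim follows by the Cauchy--Schwarz inequality.

Now let $h>Q$. Since $V$ is linear in $h$ between consecutive integers, we may assume that $h$ is an integer. Put $M=h/Q$ and $f=(\Lambda-1)1_{[1,y]}$. Then
\[
V(y,h;q,a)-V_f(h;q,a)=\sum_{|k|\le M}(h-|k|q)_+\sum_{\substack{n\equiv a\ (q)\\ n,\,n+kq\in[1,y]}}(2\Lambda(n)-1).
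\]
By orthogonality and Lemma \ref{selberg}, the squared deviations of the inner sum from its mean over $a$ add up to $O(y\LL^4)$. So replacing $V$ by $V_f$ changes the sum over $\cS$ by $O(hM\LL^2\sqrt{yQ|\cS|})$, which is admissible.

For $q\nmid a$, the sum of $f$ over the class $a$ in a window $(u,u+h]$ is
\[
\frac1{\varphi(q)}\sum_\chi\overline\chi(a)\sum_{\substack{u<n\le u+h\\1\le n\le y}}\bigl(\Lambda(n)\chi(n)-\delta_\chi\bigr)+O(1+h/q^2).
\]
For $a=0$ it is $O(M+\LL)$. Hence Lemma \ref{selberg} gives
\begin{equation}\label{turan}
\sum_{a=1}^{q-1}V_f(h;q,a)\ll yh\LL^4+yh^2/q^3,\qquad V_f(h;q,0)\ll y(M+\LL)^2 .
\end{equation}

Let $\epsilon_q(a)$ be the sign of $V_f-\overline{V_f}$ if $(q,a)\in\cS$, and $0$ otherwise. Put $w_q(a)=\frac12(\epsilon_q(a)-\overline{\epsilon_q})$ for $1\le a<q$, and $w_q(0)=0$. Then $|w_q|\le1$, $w_q$ has mean zero, $\rho\le|\cS|/Q$, and
\[
\sum_{(q,a)\in\cS}|V_f-\overline{V_f}|=2\sum_{q\in\PP}\sum_{a\ (q)}w_q(a)V_f(h;q,a).
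\]
We apply Theorem \ref{sieve} to $f/\LL$. Part (ii) gives the bound with $\MM_2$. If $h\le Q^2$, then $M^2\le h$, so \eqref{turan} allows $\Delta\ll\LL^2$, and part (i) gives the bound with $\MM_1$. If $h>Q^2$, the first estimate in \eqref{turan} shows directly that $\sum_{\QQ}|V_f-\overline{V_f}|\ll yh^2\LL^4/Q$. This suffices, since $\MM_1\ge h$.
\end{proof}

The next two lemmas evaluate $\overline V$.

\begin{lem}\label{pairs}
Let $y\ge2$, $1\le h\le y$, and $r_y(d)=\sum_{n\le y-d}\Lambda(n)\Lambda(n+d)-\mathfrak S(d)y$. Then
\[
\sum_{1\le d\le h}r_y(d)^2\ll(y^2h^{1/2}+h^3)\log^5y .
\]
\end{lem}

\begin{proof}
We may assume that $h\ge4$. Put $S(\alpha)=\sum_{n\le y}\Lambda(n)e(n\alpha)$ and $U(\beta)=\sum_{n\le y}e(n\beta)$. Take the Farey dissection of order $N=\lfloor\sqrt h\rfloor$. With $\alpha=b/r+\beta$, the arc at $b/r$ contains $|\beta|\le1/(2rN)$ and is contained in $|\beta|\le1/(rN)$. On this arc put
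\[
E=S(\alpha)-\frac{\mu(r)}{\varphi(r)}U(\beta),\qquad
g(\alpha)=|S(\alpha)|^2-\frac{\mu^2(r)}{\varphi(r)^2}|U(\beta)|^2 .
\]
We expand $E$ in characters modulo $r$. Since Gauss sums have modulus at most $\sqrt r$, Lemma \ref{selberg} gives $\int_{|\beta|\le\xi}|E|^2\ll r\xi y\log^4y$ for $1/y\le\xi\le1/(rN)$. A dyadic decomposition, with $U(\beta)\ll\min(y,1/|\beta|)$, then shows that $|EU|$ has integral $\ll\sqrt{ry}\log^3y$ over the arc. So $|g|$ has integral $\ll yN^{-1}\log^4y$ over each arc, and hence over each interval of length $1/h$. Also $\int_0^1|g|\ll y\log y$. Using the Fej\'er kernel, we deduce that
\[
\sum_{d\le h}\Bigl|\int_0^1g(\alpha)e(-d\alpha)\dx\alpha\Bigr|^2
\ll\int_0^1\!\!\int_0^1\frac{h\,|g(\alpha)g(\alpha')|}{(1+h\|\alpha-\alpha'\|)^2}\dx\alpha\dx\alpha'
\ll y^2h^{1/2}\log^5y ,
\]
where $\|\cdot\|$ is the distance to the nearest integer.

The integral of $|U|^2$ outside the arc at $b/r$ is $O(rN)$. So the $d$th Fourier coefficient of $|S|^2-g$ is
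\[
y\sum_{r\le N}\frac{\mu^2(r)c_r(d)}{\varphi(r)^2}+O(h\log y).
\]
The terms $r>N$ of $\mathfrak S(d)$ contribute
\[
\ll\sum_{v\mid d}\frac{\min(1,v/N)}{\varphi(v)}\ll\frac{\log y}N\sum_{v\mid d}1 .
\]
The squares of these bounds add up to $O(\log^5y)$ over $d\le h$, and the lemma follows.
\end{proof}

\begin{lem}\label{mean}
For $0<h\le y/2$ and $q\in\PP$,
\[
\varphi(q)\overline V(y,h;q)=\frac{yh^2}{\varphi(q)}+yh\Bigl(\log^+y-\log^+\frac hq+O\Bigl(1+\frac h{q^2}\Bigr)+E_q(y,h)\Bigr),
\]
where $\sum_{q\in\PP}|E_q(y,h)|\ll(h^{3/4}+h^2/y)\log^3(y+2)$.
\end{lem}

\begin{proof}
We have $\sum_{n\le y}\Lambda(n)^2=y\log^+y+O(y)$, and the powers of $q$ contribute $O(yh)$. Thus
\[
\varphi(q)\overline V=yh\log^+y+2y\sum_{k\ge1}(h-kq)_+\mathfrak S(kq)+2\sum_{k\ge1}(h-kq)_+r_y(kq)+O(yh).
\]
From the product formula,
\[
\mathfrak S(kq)=\mathfrak S(k)\Bigl(\frac q{\varphi(q)}+O\bigl(q^{-2}+q^{-1}1_{q\mid k}\bigr)\Bigr).
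\]
So by \eqref{sing} with $z=h/q$, the second term is $yh^2/\varphi(q)-yh\log^+(h/q)+O(yh(1+h/q^2))$. We define $yhE_q$ to be the third term. There are at most $h$ pairs $(k,q)$ with $kq\le h$, and each product $kq$ arises from $O(\log(y+2))$ of them. The bound for $\sum_q|E_q|$ now follows from the Cauchy--Schwarz inequality and Lemma \ref{pairs}.
\end{proof}

\begin{lem}\label{count}
Suppose that numbers $d(q,a)\ge0$ satisfy
\begin{equation}\label{hyp}
\sum_{(q,a)\in\cS}d(q,a)\ll L^C\Bigl(\MM_j(x,H)+H\sqrt{Q|\cS|/x}\Bigr)\qquad(j=1,2)
\end{equation}
for all $\cS\subset\QQ$ and $2\le\ell\le L$. Then the number of pairs with $d(q,a)>1$ is $O(H^{1+4\theta}L^C)$ in the range of Theorem \ref{sparse}, and $O(Q^2L^{-A})$ in the ranges of Theorem \ref{main}.
\end{lem}

\begin{proof}
By \eqref{standing}, the last term in \eqref{hyp} is at most $\sqrt{H|\cS|}$, which is $\ll\MM_j(x,H)$ for both $j$. Let $\cS$ be the set of pairs with $d>1$.

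Suppose that $\theta\le1/6$, and take $j=1$ and $\ell=\lfloor1/(2\theta)\rfloor\ge3$. Then $Q\le x^{1/(2\ell)}$, so
\[
|\cS|\ll L^C(H^2/Q)^{1/(2\ell)}\bigl(H+\sqrt{H|\cS|}\bigr),\qquad\text{whence}\qquad
|\cS|\ll L^CH(H^2/Q)^{1/\ell}.
\]
For $K\le Q$ we have $H^2/Q\le H^{3/2}$. Since $1/\ell\le8\theta/3$, the first claim follows. In the range \eqref{Ra}, we use $\ell\ge3$ to get $|\cS|\ll L^CQ^{4/3}K^{5/3}\ll Q^2L^{-A}$.

In the range \eqref{Rb}, taking $j=2$ gives
\[
|\cS|\ll L^CQ^2K\bigl(Q^{-1/4}+Q^{1/4+\eps}x^{-1/8}\bigr)\ll L^CQ^2\bigl(L^{-B}+x^{-\eps/2}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Let $s(u)$ be the sum of $\Lambda(n)$ over the $n\le x$ in $(u,u+H]$ with $n\equiv a\pmod q$. Then $s(u)\ll KL$, $\int s^2=V(x,H;q,a)$, and $\int s=H\psi(x;q,a)=Hx/\varphi(q)+O(H\sqrt xL^2)$. Expanding the square in $I$, we find that
\[
I(x,H;q,a)=V(x,H;q,a)-\frac{xH^2}{\varphi(q)^2}+O\Bigl(\frac{H^2\sqrt xL^2}q+HK^2L^2\Bigr).
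\]
The error is $o(xH/q)$ by \eqref{standing}. Lemmas \ref{dev} and \ref{count} therefore give
\[
V=\overline V+O(xH/q),\qquad I=\overline I+O(xH/q),
\]
outside an exceptional set of the stated size. By orthogonality and Lemma \ref{selberg}, $\overline I\ll xHL^4/q$. This proves the second assertion.

For the first, we apply Lemma \ref{mean}. We have $|E_q(x,H)|\le1$ for all but $O(H^{3/4}L^3)$ primes $q$. These primes account for an admissible number of pairs, because in the ranges \eqref{Ra} and \eqref{Rb}
\begin{equation}\label{few}
QH^{3/4}=Q^{7/4}K^{3/4}\le Q^2L^{-3B/4}.\qedhere
\end{equation}
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sparse}}\label{S5}

Put
\[
P(t;a)=\frac1{\varphi(q)}\sum_\chi\overline\chi(a)P(t,\chi)=P_1(t)-P_0(t),
\]
where
\[
P_1(t)=\sum_{n\equiv a\ (q)}\Lambda(n)\varpi(n)n^{-it},\qquad
P_0(t)=\frac1{\varphi(q)}\int_0^\infty\varpi(u)u^{-it}\dx u\ll\frac{\sqrt x}{q\tau^2}.
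\]
By Lemma \ref{explicit} and orthogonality,
\begin{equation}\label{Pbound}
P(t;a)\ll\log(q\tau),\qquad\frac1{\varphi(q)}\sum_{a=1}^{q-1}|P(t;a)|^2\ll\frac{\log^2(q\tau)}{\varphi(q)} .
\end{equation}
The same lemma gives
\begin{equation}\label{FP}
\frac{2\pi F_q(x,T;a)}{\varphi(q)T}=\frac{\varphi(q)}T\int_{-T}^T|P(t;a)|^2\dx t+O\Bigl(\frac{qL^2}{\sqrt x}+\frac{qL^3}T\Bigr),
\end{equation}
and the error is $o(1)$ by \eqref{standing}. Since $|P(t;a)|$ is even in $t$, we also have
\begin{equation}\label{plus}
2F_q^+(x,T;a)=F_q(x,T;a)+o(\varphi(q)T).
\end{equation}
So it is enough to treat $F_q$.

We first smooth the cutoff in \eqref{FP}. In this section $\widehat g(s)=\int g(t)e^{ist}\dx t$. Fix an even Schwartz function $\sigma\ge0$ with $\int\sigma=1$ and with $\widehat\sigma$ supported in $[-1,1]$. Let $p$ be the convolution of $\sigma$ with $(1+t^2)^{-1}$, so that $p(t)\asymp\tau^{-2}$. For $L^{-3}\le\delta\le L^{-1/7}$, put $R=\delta^{-2}$, $\sigma_R(t)=R\sigma(Rt)$ and
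\[
\Phi^{\pm}=\sigma_R*1_{[-1\mp\delta,\,1\pm\delta]}\pm\delta p .
\]
The mass of $\sigma_R$ outside $[-v,v]$ is $O(\delta^4v^{-2})$, and $|t|-1+\delta\ge\delta|t|$ for $|t|\ge1$. Hence $\Phi^-\le1_{[-1,1]}\le\Phi^+$ for large $x$. For $s\ge0$,
\[
\kappa^\pm(s):=\widehat{\Phi^\pm}(s)=2\,\widehat\sigma(s/R)\,\frac{\sin((1\pm\delta)s)}s\pm\pi\delta e^{-s}\widehat\sigma(s).
\]
This function is smooth on $[0,\infty)$ and vanishes for $s\ge R$. It is $O(1)$ together with its first three derivatives, and $\kappa^\pm(0)=2+O(\delta)$. We drop the sign $\pm$ when it plays no role.

For $y>0$ and $h\ge0$, define
\[
\Psi(y,h)=T\varpi(y)^2\kappa(Th/y),\qquad\Theta=-\partial_y\partial_h^2\Psi .
\]
Then $\Theta$ is supported on $h\le Ry/T$, and $\Theta\ll RT^3y^{-3}\varpi(y)^2$. Write $\lambda=y/x$, so that $\varpi(y)^2\dx y=\min(\lambda,1/\lambda)^2\dx\lambda/\lambda$. This measure has total mass $1$, and
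\begin{equation}\label{weight}
\frac1T\int_0^\infty\!\!\int_0^\infty yh\,\bigl(\lambda^{-2/3}+\lambda^{5/3}\bigr)|\Theta(y,h)|\dx h\dx y\ll R^3 .
\end{equation}
Finally, put
\[
J(q,a)=\frac{\varphi(q)}T\int_0^\infty\!\!\int_0^\infty\Bigl(V(y,h;q,a)-\frac{yh^2}{\varphi(q)^2}\Bigr)\Theta(y,h)\dx h\dx y .
\]

\begin{lem}\label{transfer}
Uniformly in $(q,a)\in\QQ$ and in $\delta$,
\[
\frac{\varphi(q)}T\int_{\mathbb R}\Phi(t/T)|P(t;a)|^2\dx t=J(q,a)+o(1).
\]
\end{lem}

\begin{proof}
We have $|P|^2=|P_1|^2-|P_0|^2+O(|PP_0|)$. By \eqref{Pbound}, the last term contributes $O(\sqrt xL/T)=o(1)$. Next,
\[
\int\Phi(t/T)|P_1(t)|^2\dx t=T\sum_{n\equiv n'\equiv a\ (q)}\Lambda(n)\Lambda(n')\varpi(n)\varpi(n')\,\kappa\bigl(T|\log(n'/n)|\bigr).
\]
Write $u=\max(n,n')$ and $d=|n-n'|$, and replace the weight of $\Lambda(n)\Lambda(n')$ by $\Psi(u,d)$. The two weights agree if $d=0$. They both vanish if $d>Ru/T$, and otherwise they differ by $O(R^2\varpi(u)^2)$. The total error is $O(R^3xL^2/(q^2T))$, which is $o(T/q)$. For $u>0$ and $d\ge0$,
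\[
\Psi(u,d)=\int_u^\infty\!\!\int_0^\infty(h-d)_+\Theta(y,h)\dx h\dx y .
\]
So the new sum equals $\iint V(y,h;q,a)\Theta(y,h)\dx h\dx y$, and this integral converges absolutely.

It remains to treat $P_0$. The function $\Phi$ is even and $\Phi''\ll R^3$, so
\[
\int\Phi(t/T)|P_0(t)|^2\dx t=\Phi(0)\int|P_0(t)|^2\dx t+O\Bigl(\frac{R^3x}{q^2T^2}\Bigr).
\]
We have $\int_0^\infty\kappa=\pi\Phi(0)$. Parseval's identity and integration by parts therefore give
\[
\varphi(q)^2\Phi(0)\int|P_0|^2=2\pi\Phi(0)\int_0^\infty\varpi(y)^2y\dx y=2\iint\Psi=\iint yh^2\Theta .
\]
The lemma follows.
\end{proof}

By \eqref{FP} and Lemma \ref{transfer},
\begin{equation}\label{sandwich}
J^-(q,a)-o(1)\le\frac{2\pi F_q(x,T;a)}{\varphi(q)T}\le J^+(q,a)+o(1).
\end{equation}

\begin{lem}\label{conc}
The numbers $d(q,a)=|J^\pm(q,a)-\overline{J^\pm}(q)|$ satisfy \eqref{hyp}.
\end{lem}

\begin{proof}
We apply Lemma \ref{dev} under the integral defining $J$, noting that $V=0$ for $y<2$. On the support of $\Theta$ we have $h\le R\lambda H\le y/2$, and $R\le L^6$. If moreover $h>Q$, then $y\ge QT/R\ge Q^2$, so both choices of $\MM$ are allowed. As $\ell\ge2$, the right side in Lemma \ref{dev} is
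\[
\ll L^C\bigl(\lambda^{-1/2}+\lambda^{3/2}\bigr)(1+|\log\lambda|)^5\Bigl(\MM_j(x,H)+H\sqrt{Q|\cS|/x}\Bigr).
\]
The claim now follows from \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse} and Corollary \ref{cor}]
Take $\delta=L^{-3}$. We have
\[
\Phi^+-\Phi^-=\sigma_R*1_{\{1-\delta<|t|\le1+\delta\}}+2\delta p .
\]
So Lemma \ref{transfer} and the second bound in \eqref{Pbound} give $\overline{J^+}-\overline{J^-}\ll\delta L^2+o(1)=o(1)$. Averaging \eqref{sandwich} over $a$ then shows that
\[
\frac{2\pi D_q(x,T)}{\varphi(q)T}=\overline{J^\pm}(q)+o(1).
\]
By Lemmas \ref{conc} and \ref{count}, $|J^\pm-\overline{J^\pm}|\le1$ for both signs, for all but $O(H^{1+4\theta}L^C)$ pairs. For the remaining pairs, \eqref{sandwich} gives $2\pi|F_q-D_q|\le(1+o(1))\varphi(q)T$. This proves the theorem. The corollary follows from \eqref{Dq} and \eqref{plus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
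Take $\delta=L^{-1/7}$, so that $R^3=\delta L=L^{6/7}$. By Lemmas \ref{conc} and \ref{count}, $J^\pm=\overline{J^\pm}+O(1)$ for all but $O(Q^2L^{-A})$ pairs. We evaluate $\overline J$ by Lemma \ref{mean}.

On the support of $\Theta$ we have $h/q^2\le R\lambda K/Q\ll\lambda$. So the $O$-term in Lemma \ref{mean} contributes $O(R^3)$, by \eqref{weight}. The contributions of $E_q$ add up to $O(H^{3/4}L^C)$ in absolute value, by \eqref{weight} and \eqref{standing}. They are therefore at most $1$ outside a set of $O(H^{3/4}L^C)$ primes, which is admissible by \eqref{few}.

In the main term we integrate by parts in $y$ and substitute $h=sy/T$. This gives
\begin{align*}
\frac1T\iint yh\Bigl(\log^+y-\log^+\frac hq\Bigr)\Theta
&=\int_0^\infty\varpi(y)^2\int_0^Rs\kappa''(s)\Bigl(\log^+y-\log^+\frac{sy}{qT}+O(1)\Bigr)\dx s\dx y .
\end{align*}
Since $qT\le2x$, the last bracket is $\log(qT)+O(1+|\log s|+|\log\lambda|)$. Also $\int_0^Rs\kappa''(s)\dx s=\kappa(0)=2+O(\delta)$. Hence, outside the exceptional sets,
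\[
J^\pm(q,a)=2\log(qT)+O(\delta L+R^3)=2\log(qT)+O(L^{6/7}).
\]
The theorem follows from \eqref{sandwich} and \eqref{plus}.
\end{proof}

\end{document}
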